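# A short proof of the stretch–size tradeoff for spanning tree covers of path-separable graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Elkin and Shabat proved that $p$-path-separable graphs have spanning tree covers with stretch $1+\varepsilon$ and $O(p\log^2 n/\varepsilon)$ trees, and that larger stretch can be traded for fewer trees. We give short, self-contained proofs of both theorems. The first follows from a rule that gives each vertex one pointer. The second follows by iterating one ball-carving lemma.

The proofs also give better bounds. Stretch $1+\varepsilon$ needs only $O(p\log n\cdot\varepsilon^{-1}\log(2/\varepsilon))$ spanning trees. Stretch $O(k)$ needs only $O(p^{1/k}\log^2 n)$ spanning trees, even for weak path separators.

## 1. Introduction

### 1.1 Definitions

Let $G=(V,E)$ be an undirected graph with $n\ge2$ vertices, positive edge weights and distance function $d_G$. Logarithms are to base 2.

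A *tree cover* of stretch $\alpha$ is a family of weighted trees on $V$ such that $d_T\ge d_G$ for every tree $T$, and every pair $u,v$ has a tree with $d_T(u,v)\le\alpha\, d_G(u,v)$. Its *size* is the number of trees. It is *spanning* if the trees are subgraphs of $G$.

An *HST* is a rooted tree with leaf set $V$ whose node labels do not increase away from the root and are zero at the leaves. The distance between two leaves is the label of their lowest common ancestor. *HST covers* are defined like tree covers, using this distance.

Following Abraham and Gavoille [AG06] and Elkin and Shabat [ES25], $G$ is *(weakly) $p$-path-separable* if every subgraph $G'$ has a vertex set $P_0\cup\dots\cup P_{\ell-1}$ such that:

- its removal leaves components with at most $|V(G')|/2$ vertices;
- each $P_i$ is a union of $p_i$ shortest paths of $G'-(P_0\cup\dots\cup P_{i-1})$, and $\sum_i p_i\le p$.

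If there are at most $\ell$ sets $P_i$ and each $p_i\le\pi$, then $G$ is *$(\ell,\pi)$-path-separable*. Such a graph is $\ell\pi$-path-separable. The separators are *tree-like* if the paths of each $P_i$ share an endpoint.

We assume that $G$ is connected. Otherwise, treat the components separately and unite their $i$-th trees into a forest, or join their $i$-th HSTs under a root labelled $\infty$.

### 1.2 Previous results

For $p$-path-separable graphs, Gupta, Kumar and Rastogi [GKR04] obtained stretch 3 with $O(p\log n)$ spanning trees. Bartal, Fandina and Neiman [BFN22] obtained stretch $1+\varepsilon$ with $O(p\log^2n/\varepsilon^2)$ non-spanning trees. The main results of Elkin and Shabat are the following.

**Theorem A** ([ES25, Sections 5.3 and 5.4]). *Let $0<\varepsilon\le1$ and let $k\ge1$ be an integer.*

1. *A $p$-path-separable graph has a spanning tree cover of stretch $1+\varepsilon$ and size $O(p\log^2n/\varepsilon)$.*
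2. *An $(\ell,\pi)$-path-separable graph has a spanning tree cover of stretch $O(k\log\log(\pi+4))$, a tree cover of stretch $(32e+\varepsilon)k+1$, and an HST cover of stretch $(12e+\varepsilon)k$. Each has size*
$$O\big(k\ell\,(\tfrac\pi\varepsilon\log\tfrac\pi\varepsilon)^{1/k}\log^3n\big),$$
*which improves to $O(k\ell(\pi/\varepsilon)^{1/k}\log^2n)$ for tree-like separators.*

A recent follow-up [ES26] removes the $\log\log$ factor. For tree-like separators it obtains spanning covers of stretch $(4k-2)(1+\varepsilon)$ and size $O(k\varepsilon^{-1-1/k}\ell\pi^{1/k}\log^2n)$. For other separators the size grows by a factor $(\log n)/k$. For $K_h$-minor-free graphs and stretch $O(k)$, it obtains $O(kh^{2+1/k}\log^2n)$ spanning trees, or about $h^{1/k}\log^{2+1/k}n$ non-spanning trees.

These spanning bounds are all linear in $\ell$. Appendix A of [ES25] names $\ell^{1/k}$ as the ideal dependence.

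### 1.3 What is new

**Theorem 1.** *Let $G$ be $p$-path-separable, let $0<\varepsilon\le1$, and let $k\ge1$ be an integer. Then $G$ has*

- **(a)** *a spanning tree cover of stretch $1+\varepsilon$ and size $O\big(p\log n\cdot\varepsilon^{-1}\log(2/\varepsilon)\big)$;*
- **(b)** *a spanning tree cover of stretch $32k+10$ and size $O(p^{1/k}\log^2n)$;*
- **(c)** *an HST cover of stretch $32k$ and size $O\big((p\log n)^{1/k}\log n\cdot\log(2k)\big)$.*

Theorem 1 implies all of Theorem A, including its stretch constants. Part 1 follows from (a) when $\varepsilon\ge1/n$, and for smaller $\varepsilon$ one can take a shortest-path tree from every vertex. Part 2 follows from (b) and (c) with $p=\ell\pi$, because $32k+10\le32ek+1$ and $32<12e$. We meet the smaller, tree-like size bound for all separators.

To my knowledge, the bounds in (a) and (b) are also new. Part (a) replaces a factor $\log n$ by $\log(2/\varepsilon)$. Part (b) attains the dependence $\ell^{1/k}$. For example, $K_h$-minor-free graphs are $h^{O(1)}$-path-separable ([AG06, GSW25]; see [ES25, Section 2.3]). After rescaling $k$, they therefore have spanning tree covers of stretch $O(k)$ and size $O(h^{1/k}\log^2n)$.

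We do not match the leading stretch constant of [ES26], and we do not treat its almost-Ramsey covers.

### 1.4 Comparison of the proofs, and credit

The proof in [ES25] rests on Ramsey spanning trees [ACEFN20], which require petal decompositions, and on the metric Ramsey theorems of [MN06, NT12]. It then needs a pairwise cover lemma, an auxiliary graph of clusters, two clustered-colouring lemmas and two aspect-ratio reductions.

The proof in [ES26] avoids Ramsey trees. It builds layered covers for path-separable graphs (its Section 4.2), converts them into tree covers (Section 5.1), and applies an aspect-ratio reduction (Appendix A). In both papers that reduction assumes single-scale covers for every *minor* of $G$.

The proof below, in Sections 2–5, invokes no outside theorem. It uses one recursive separator decomposition of $G$ with the original weights, and does not distinguish between kinds of separators. It needs no separate aspect-ratio reduction. Two new steps make this possible:

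- In Section 3, each vertex walks towards a net point of the *smallest* scale within its reach. One tree then serves many scales.
- In Section 4, each close pair is enclosed in a small connected set that is compatible with both the separators and an existing forest. A single round of ball carving can then extend that forest, handling all separator levels at once.

The other ingredients are known. Nets on separator paths come from Thorup [Tho04] and Klein [Kle02]. Splitting a net cyclically, and combining scales that differ by a factor polynomial in $n$, appear in [ES25]. Carving balls with geometric or exponential radii goes back to [LS93, Bar96]. Kamma and Krauthgamer [KK17], building on [AGGNT14], carve balls around nets of separator paths and count "threatening" centres to obtain weak-diameter partitions; Lemma 3 adapts their scheme. Growing a forest by contraction and shortest-path trees is from [AKPW95]. Building HSTs from partitions at well-separated scales is standard; see [BFN22].

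## 2. The list of separator paths

Put $D=p(\lfloor\log n\rfloor+1)$. A vertex set $W$ is *connected* if $G[W]$ is connected.

**Lemma 2.** *There is a list $(H_1,Q_1),\dots,(H_m,Q_m)$, where $H_t$ is an induced subgraph of $G$ and $Q_t$ is a shortest path of $H_t$, with the following properties.*

- **(P1)** *Every vertex lies on some $Q_t$.*
- **(P2)** *A connected set that meets $H_t$ and avoids $Q_1,\dots,Q_{t-1}$ is contained in $H_t$.*
- **(P3)** *The indices can be coloured with $D$ colours so that graphs $H_t$ of the same colour are vertex-disjoint. In particular, each vertex lies in $H_t$ for at most $D$ indices $t$.*

*Proof.* Take a separator of $G$. List the paths of $P_0$, then those of $P_1$, and so on, pairing each path of $P_i$ with $G-(P_0\cup\dots\cup P_{i-1})$. Then recurse on each remaining component until no vertex is left. This gives (P1).

Every edge of $G$ that leaves $H_t$ ends on a path listed before $Q_t$. This gives (P2).

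Colour each path by its recursion depth and its position within its separator. There are at most $\lfloor\log n\rfloor+1$ depths, and the components at one depth are disjoint. This gives (P3). ∎

For a nonempty connected set $W$, let $t(W)$ be the least $t$ such that $Q_t$ meets $W$. By (P2),
$$W\subseteq V(H_{t(W)}).\tag{1}$$

An *$\eta$-net* of a path is a maximal set of its vertices that are pairwise more than $\eta$ apart along the path. Every vertex of the path is within $\eta$ of the net, and a subpath of length $L$ contains at most $L/\eta+1$ net points.

Every forest in $G$ extends to a spanning tree, so for (a) and (b) it suffices to construct forests.

## 3. Stretch $1+\varepsilon$: proof of Theorem 1(a)

Choose an integer $b$ so that $\delta=2^{-b}$ satisfies $\varepsilon/72<\delta\le\varepsilon/36$. Fix a pair $(H,Q)$ from the list and write $d=d_H$.

For every integer $j$, take a $\delta2^j$-net of $Q$ and number its points consecutively along $Q$. For each residue $\gamma$ modulo $4/\delta$, let $N_{j,\gamma}$ consist of the points whose number is congruent to $\gamma$. Since $Q$ is a shortest path,
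$$\text{distinct points of }N_{j,\gamma}\text{ are more than }4\cdot2^j\text{ apart in }H.\tag{2}$$

**The trees.** Fix $\gamma$ and a residue $a$ modulo $b$.

> The *level* of a vertex $x$ of $H-Q$ is the least $j\equiv a\pmod b$ with $d(x,N_{j,\gamma})\le2\cdot2^j$. A vertex of level $j$ points to its successor on a shortest path in $H$ to $N_{j,\gamma}$.

The admissible values of $j$ are bounded below because $d(x,Q)>0$. If there are none, $x$ gets no pointer.

A step from a vertex of level $j$ reduces the distance to $N_{j,\gamma}$ by exactly the length of the step. It therefore leads to $Q$ or to a vertex of level at most $j$. Hence a walk along pointers never repeats a vertex and ends on $Q$, and its steps from vertices of level $j$ have total length at most $2\cdot2^j$. In particular, $Q$ together with the pointer edges is a tree $T=T_{a,\gamma}$ in $H$.

**Claim.** *If $j\equiv a\pmod b$, $c\in N_{j,\gamma}$ and $d(x,c)\le2\cdot2^j$, then $d_T(x,c)\le d(x,c)+8\delta2^j$.*

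*Proof.* The vertex $x$ lies on $Q$ or has level at most $j$. Follow the pointers from $x$ to a vertex $q$ of $Q$. Let $y$ be the first vertex of this walk that lies on $Q$ or has level less than $j$.

By (2), any vertex within $2\cdot2^j$ of $c$ has $c$ as its unique nearest point of $N_{j,\gamma}$. So the walk from $x$ to $y$ follows a shortest path towards $c$, and has length $d(x,c)-d(y,c)$.

The walk from $y$ to $q$ uses only the levels $j-b,\ j-2b,\dots$, so its length $L$ satisfies
$$L\le2\cdot2^j(\delta+\delta^2+\cdots)\le4\delta2^j.$$

Finally, the subpath of $Q$ from $q$ to $c$ has length $d(q,c)\le L+d(y,c)$. The three lengths sum to at most $d(x,c)+2L$. ∎

**Stretch.** Let $P$ be a shortest path of $G$ between distinct vertices $u$ and $v$, and let $(H,Q)$ be the pair with index $t(P)$. The path $P$ meets $Q$ at some vertex $z$, and lies in $H$ by (1).

Choose $j$ with $2^{j-1}<d_G(u,v)\le2^j$, and choose $\gamma$ and $c\in N_{j,\gamma}$ with $d(z,c)\le\delta2^j$. Both $u$ and $v$ are within $2\cdot2^j$ of $c$. For $a\equiv j\pmod b$, the Claim gives
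$$d_T(u,v)\le d(u,c)+d(v,c)+16\delta2^j\le d_G(u,v)+18\delta2^j\le(1+\varepsilon)\,d_G(u,v).$$

**Size.** For fixed $a$ and $\gamma$, the trees $T_{a,\gamma}$ belonging to one colour in (P3) are disjoint, so they form a forest. This gives $D\cdot b\cdot4/\delta=O(D\varepsilon^{-1}\log(2/\varepsilon))$ forests. ∎

## 4. Growing a forest

From now on, a forest is an acyclic subgraph of $G$ with vertex set $V$. For an integer $s\ge1$, put
$$\alpha=4s+5,\qquad\theta=D^{-2/s}/100.$$

**Lemma 3.** *Let $\Delta>0$ and let $F$ be a forest of total weight at most $\Delta/2$. There is a random forest $F'\supseteq F$ such that*

1. *every path in $F'$ has length at most $\alpha\Delta$;*
2. *any two vertices $u,v$ with $d_G(u,v)\le\Delta$ are connected in $F'$ with probability at least $\theta$.*

*Proof.* The *closure* of a vertex set is the union of the components of $F$ that it meets. A set is *closed* if it equals its closure. Put
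$$\eta=\frac{\Delta}{2D},\qquad M=25sD^2,\qquad\lambda=(2M)^{1/s}\le50D^{2/s}.$$
Take an $\eta$-net of every $Q_t$ and call its points the *centres of $Q_t$*. A vertex in several nets counts as a separate centre for each.

**Construction.** Start with $U=V$ and process the centres in order of increasing $t$. For a centre $c$ of $Q_t$, independently draw $r\in\{1,\dots,s+1\}$ with
$$\Pr[r\ge i]=\lambda^{1-i}\qquad(1\le i\le s+1).$$
If $c\in U$, take the ball of radius $2r\Delta$ around $c$ in the graph $G[U\cap V(H_t)]$. Declare its closure a *cluster*, and remove that cluster from $U$. The set $U$ stays closed, so the clusters are disjoint.

For each cluster $X$, contract the components of $F$ in $G[X]$, take a shortest-path tree from the centre, and add its edges to $F$. This turns $X$ into a single tree. Let $F'$ be the resulting forest.

On the tree path from a centre to any vertex of its cluster, the new edges weigh at most $2(s+1)\Delta$ in total. So any path in $F'$ has new edges of total weight at most $4(s+1)\Delta$ and old edges of total weight at most $\Delta/2$. This proves assertion 1.

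**A target set.** Fix $u,v$ with $d_G(u,v)\le\Delta$. We define a closed connected set $W$ that does not depend on the random choices. Start with the closure of a shortest $u$–$v$ path. While $W$ contains no centre of $Q_{t(W)}$, add a subpath of $Q_{t(W)}$ of length at most $\eta$ from $W$ to such a centre, and take the closure again.

After each addition, either $t(W)$ decreases or the process stops. So the additions use distinct indices $t$, and $u\in V(H_t)$ for each of them by (1). By (P3) there are at most $D$ additions.

The final set $W$ contains $u$, $v$ and a centre $c^*$ of $Q_{t(W)}$. It is spanned by a connected subgraph consisting of the initial path, the added subpaths and some edges of $F$. Hence
$$\operatorname{diam}G[W]\le\Delta+D\eta+\Delta/2=2\Delta.\tag{3}$$

Say that a centre *hits* if its ball is the first ball to meet $W$. Say that it *captures* if, in addition, its ball contains $W$. Since $W$ is closed, it stays inside $U$ until some centre hits. So exactly one centre hits, and it comes no later than $c^*$. It suffices to show that some centre captures with probability at least $\theta$.

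**Few centres can hit.** Call a centre a *threat* if it hits with positive probability. If a centre $c$ of $Q_t$ is a threat, then $t\le t(W)$ and $W$ meets $H_t$. So $W\subseteq V(H_t)$ by (P2), and (3) gives $d_{H_t}(c,u)\le2(s+2)\Delta$.

By (P3), at most $D$ indices $t$ have threats. Since $Q_t$ is a shortest path of $H_t$, its threats lie on a subpath of length at most $4(s+2)\Delta$. So $Q_t$ has at most $8(s+2)D+1\le25sD$ threats, and there are at most $M$ threats in all.

**A hit is often a capture.** Fix a threat $c$ of $Q_t$ and condition on everything before its turn. Suppose that $c$ can still hit, so that $c\in U$ and $W\subseteq U\cap V(H_t)$. Let $i$ be the least value of $r$ for which it hits. Then $c$ hits exactly when $r\ge i$, and by (3) it captures whenever $r\ge i+1$. Now
$$\Pr[r\ge i]\le\lambda\Pr[r\ge i+1]+\lambda^{-s},$$
because the left side equals the first term on the right when $i\le s$, and the second when $i=s+1$. Averaging over all histories gives
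$$\Pr[c\text{ hits}]\le\lambda\Pr[c\text{ captures}]+\frac1{2M}.$$
Summing over the threats gives
$$1\le\lambda\Pr[\text{some centre captures}]+\tfrac12.$$
So some centre captures with probability at least $1/(2\lambda)\ge\theta$. ∎

## 5. The tradeoff: proof of Theorem 1(b) and (c)

Rescale so that the least positive distance in $G$ is 1. Given an integer $b\ge1$ and an offset $a\in\{0,\dots,b-1\}$, a *run* goes through the scales
$$\Delta=2^a,\ 2^{a+b},\ 2^{a+2b},\dots$$
that are at most $3\operatorname{diam}G$, using fresh randomness at each scale.

In both parts, a run produces one forest or HST. We will show that every pair of distinct vertices has an offset whose run gives it the required stretch with probability at least $\theta$. Now perform $\lceil2\theta^{-1}\ln n\rceil$ independent runs for each offset. A given pair fails in all of them with probability at most $n^{-2}$. By the union bound, there is a cover of size
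$$O(b\,D^{2/s}\log n).\tag{4}$$

### Spanning trees

If $p<\log n$, part (a) with $\varepsilon=1$ already gives stretch 2 with $O(\log^2n)$ trees. If $k>n$, a minimum spanning tree suffices, since its stretch is at most $n-1$. So assume $p\ge\log n$ and $k\le n$. Then $D\le2p^2$.

Take $s=4k$ and $b=\lceil\log(2\alpha n)\rceil=O(\log n)$. A run starts with the edgeless forest and applies Lemma 3 to the current forest at each scale. After scale $\Delta$, every edge of the forest weighs at most $\alpha\Delta$. Its total weight is therefore at most $n\alpha\Delta\le2^b\Delta/2$, so the lemma applies at the next scale.

Given $u\ne v$, let $\Delta$ be the power of two with $\Delta/2<d_G(u,v)\le\Delta$, and consider a run that uses this scale. With probability at least $\theta$, after this scale $u$ and $v$ are joined by a path of length at most
$$\alpha\Delta<2\alpha\,d_G(u,v)=(32k+10)\,d_G(u,v).$$
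Edges are never removed, so this path survives to the end of the run. By (4), the size of the cover is $O(D^{1/(2k)}\log^2n)=O(p^{1/k}\log^2n)$. This proves (b). ∎

### HSTs

Take $s=2k$ and $b=\lceil\log(20(\alpha+1))\rceil=O(\log(2k))$. A run maintains a partition of $V$ into classes, starting from singletons. At scale $\Delta$, choose one representative vertex from each class. Apply Lemma 3 to the edgeless forest, and merge the classes whose representatives are connected in $F'$. After the last scale, merge all classes.

By induction, every class has $d_G$-diameter at most $\Delta/20$ just before scale $\Delta$. Indeed, if this holds, then just after scale $\Delta$ every class has diameter at most
$$\alpha\Delta+\Delta/10\le(\alpha+1)\Delta\le2^b\Delta/20.$$
The classes that occur during the run, ordered by inclusion and labelled by their diameters, form an HST whose distances are at least $d_G$.

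Given $u\ne v$, let $\Delta$ be the power of two with $0.45\Delta<d_G(u,v)\le0.9\Delta$, and consider a run that uses this scale. Whatever happened earlier, the representatives of the classes of $u$ and $v$ at this scale are at distance at most $\Delta$. So with probability at least $\theta$, the vertices $u$ and $v$ share a class after this scale. Their HST distance is then at most
$$(\alpha+1)\Delta<\frac{8k+6}{0.45}\,d_G(u,v)\le32k\,d_G(u,v).$$
By (4), the size of the cover is $O(D^{1/k}\log n\cdot\log(2k))$. This proves (c) and completes the proof of Theorem 1. ∎
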